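\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\newcommand{\id}{\mathrm{id}}
\newcommand{\QCA}{\mathbf{QCA}}
\newcommand{\AQCA}{\mathbf{AQCA}}
\newcommand{\FDQC}{\mathbf{FDQC}}
\newcommand{\QLC}{\mathbf{QLC}}
\newcommand{\DHR}{\mathbf{DHR}}
\newcommand{\Fib}{\mathbf{Fib}}
\newcommand{\cC}{\mathcal{C}}
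\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\title{Quantum cellular automata with tails on fusion\\ and Temperley--Lieb spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jones and Lim proved that their index classifies the strictly local quantum cellular automata (QCA) of the $\Fib$ chain up to finite depth circuits. We extend this classification to automorphisms with arbitrarily slowly decaying tails, and prove it also for all Temperley--Lieb chains with loop parameter $\delta\ge 2$. More generally, on the chain built from any self-dual object of any unitary tensor category, an automorphism with tails is the product of a quasi-local circuit and a strict QCA, and the QCA is unique up to a finite depth circuit. No ancillas are needed. For these chains we obtain a converse to the Lieb--Robinson bound which preserves power-law exponents.
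\end{abstract}

\tableofcontents

\section{Introduction}

A quantum cellular automaton (QCA) is an automorphism of a spin system which enlarges supports by a bounded amount. On a chain of qudits, the group of QCA modulo finite depth quantum circuits (FDQC) is computed by the GNVW index \cite{GNVW}. Jones and Lim \cite{JL} used subfactors to define an index on \emph{fusion spin chains}, whose local algebras are the algebras $\End(X^{\otimes n})$ in a unitary fusion category. Their main theorem says that for the $\Fib$ chain, the index identifies $\QCA/\FDQC$ with the group of powers of the golden ratio $\phi$. For the operators invariant under a finite group acting on site in the regular representation, the index and the DHR invariant of \cite{DHR} together are complete \cite{MLC,JSW}.

These results concern strictly local automorphisms, while the evolution of a local Hamiltonian generally has tails \cite{LR}. For qudit chains, Ranard, Walter and Witteveen \cite{RWW} showed that tails do not change the classification, and deduced a converse to the Lieb--Robinson bound. There is an equivariant version \cite{Bols} and a version for finite systems \cite{RWW2}. All three treat automorphisms of a full (possibly graded) tensor product algebra. They do not cover fusion spin chains, whose automorphisms, such as Kramers--Wannier duality, need not extend to an ambient tensor product.

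In this paper we allow tails, and we also allow the category to have infinitely many simple objects. We work with \emph{categorical spin chains} (Definition \ref{chain}), which include the chain of any nonzero self-dual object in any unitary tensor category. We write $\AQCA$ for the group of automorphisms whose tails tend to zero, at any rate. The analogue of $\FDQC$ is the normal subgroup $\QLC$ of \emph{quasi-local circuits} (Definition \ref{qlc}). Theorems \ref{B} and \ref{C} describe it in terms of Hamiltonians and of paths.

\begin{thmalpha}\label{A}
For every categorical spin chain $A$, inclusion induces an isomorphism
$$\QCA(A)/\FDQC(A)\cong\AQCA(A)/\QLC(A).$$
In particular, on a fusion spin chain, $\ind$ and $\DHR$ extend uniquely to homomorphisms on $\AQCA(A)$ which are trivial on $\QLC(A)$.
\end{thmalpha}

The proof is quantitative, with constants that do not depend on the chain. This allows us to compare tails with the decay of interactions. Below, $\|H\|_r$ is the time-integrated strength per site of the terms of $H$ of length greater than $r$, and $\tau^H_t$ is the evolution (see Section \ref{ham}).

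\begin{thmalpha}\label{B}
Let $A$ be a categorical spin chain.
\begin{enumerate}
\item The evolution of a summable interaction lies in $\QLC(A)$. Conversely, if $\alpha\in\QLC(A)$ has tails $f$ with $\sum_jf(2^j)<\infty$, then $\alpha=\tau_1^H$ for a summable interaction $H$.
\item Let $\nu>0$. An automorphism has tails $O(r^{-\nu})$ if and only if it equals $\beta\circ\tau^H_1$ for a QCA $\beta$ and a summable interaction with $\|H\|_r=O(r^{-\nu})$. The same holds with exponential decay on both sides, possibly at different rates.
\end{enumerate}
\end{thmalpha}

By a \emph{deformation} we mean a pointwise norm continuous path of automorphisms with a common bound on their tails.

\begin{thmalpha}\label{C}
Let $A$ be a fusion spin chain and $\alpha\in\AQCA(A)$. The following are equivalent:
\begin{enumerate}
\item $\alpha\in\QLC(A)$;
\item $\alpha$ is a pointwise limit of finite depth circuits with a common bound on their tails;
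\item $\alpha$ can be deformed to the identity.
\end{enumerate}
Thus $\QCA(A)/\FDQC(A)$ is the group of deformation classes in $\AQCA(A)$.
\end{thmalpha}

Theorem \ref{C} fails for some categories with infinitely many simple objects (Example \ref{flux}). It does hold for the Temperley--Lieb categories with $\delta\ge2$, where we also compute the group. We arrive at the following strengthening of the main theorem of \cite{JL}.

\begin{thmalpha}\label{D}
Let $A$ be the $\Fib$ chain and $\delta=\phi$, or let $A$ be the Temperley--Lieb chain with any loop parameter $\delta\ge2$. Then
$$\ind:\AQCA(A)/\QLC(A)\longrightarrow\{\delta^n:n\in\ZZ\}$$
is an isomorphism. Each element of $\AQCA(A)$ is a translation composed with a quasi-local circuit, and two elements can be deformed into each other exactly when their indices agree.
\end{thmalpha}

Our notion of tails and the plan of approximating by QCA at dyadic scales come from \cite{RWW}. That paper relies on Christensen's theorem on near inclusions of von Neumann algebras \cite{Chr} and on the tensor product structure. Here we prove a near inclusion theorem for half-lines inside the quasi-local C*-algebra (Lemma \ref{near}), using an isometry $\one\to X^{\otimes k}$ in place of averaging. We then assemble the perturbed half-lines into a QCA. We do not know whether the condition $\sum_j f(2^j)<\infty$ in Theorem \ref{B} can be dropped. It is not needed in the other three theorems.

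\section{Approximate QCA on categorical spin chains}

In this section we introduce the chains and the groups to be compared. Intervals are written $I=(x,y]$ with integers $x\le y$, and we put $|I|=y-x$ and $I^{+r}=(x-r,y+r]$. An empty interval $(x,x]$ remembers its position, and $(x,y]\subseteq(x',y']$ means $x'\le x\le y\le y'$. The unitary group of a C*-algebra $B$ is $\cU(B)$. We write $B\subseteq_\eps D$ if $\dist(b,D)\le\eps\|b\|$ for all $b\in B$.

\begin{defn}\label{chain}
Let $\cC$ be a strict unitary tensor category, that is, a rigid C*-tensor category with simple unit, direct sums and subobjects. Let $X\in\cC$ be an object admitting an isometry $v_k:\one\to X^{\otimes k}$ for some $k\ge1$. The \emph{categorical spin chain} $A=A(\cC,X)$ is the C*-inductive limit of the finite dimensional algebras $A_I=\End(X^{\otimes|I|})$, with inclusions given by tensoring with identities. Its half-line algebras are
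$$L_x=\overline{\textstyle\bigcup_{y\le x}A_{(y,x]}},\qquad R_x=\overline{\textstyle\bigcup_{y\ge x}A_{(x,y]}}.$$
As in \cite{JL}, we call $A$ a \emph{fusion spin chain} if $\cC$ is fusion, $X\not\cong\one$ is self-dual, and some tensor power of $X$ contains every simple object.
\end{defn}

For nonzero self-dual $X$ one can take $k=2$. We abbreviate $X^{\otimes n}$ to $X^n$. Reversing the tensor product reflects the chain, so each statement below has a mirror image.

For a positive multiple $m$ of $k$, let $v_m=v_k^{\otimes m/k}$. The maps
$$A_{(x-m,y]}\to A_{(x,y]},\qquad a\mapsto(v_m^*\otimes1)\,a\,(v_m\otimes1)$$
are compatible as $m$ and $y$ grow. They define a conditional expectation $E_x^+:A\to R_x$ with $E_x^+(L_y)=A_{(x,y]}$ for $y\ge x$. Its mirror image is $E_x^-:A\to L_x$. For $I=(x,y]$, the map $E_I=E_x^+E_y^-$ is a conditional expectation onto $A_I$.

Given $x$ and $m$, define
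\begin{equation}\label{s}
s=(1_{X^m}\otimes v_m)(v_m^*\otimes1_{X^m})\in A_{(x-2m,x]},\qquad q=ss^*,\qquad q'=s^*s .
\end{equation}
Thus $q$ and $q'$ are the copies of the projection $v_mv_m^*$ in $A_{(x-m,x]}$ and $A_{(x-2m,x-m]}$, respectively, and $E^+_{x-m}(q')=1$. The next lemma is a quantitative form of the Jones projection argument used in \cite[Section 3]{JL} to compute relative commutants.

\begin{lem}\label{haag}
For $a\in R_{x-m}$ we have $qaq=qE_x^+(a)$ and $\|a-E_x^+(a)\|\le\|[a,s]\|$. Consequently, for all $a\in A$,
\begin{equation}\label{dual}
\|a-E_x^+(a)\|\le\sup\{\|[a,b]\|:b\in L_x,\ \|b\|\le1\}.
\end{equation}
In particular $L_x'\cap A=R_x$, $R_x'\cap A=L_x$, and $R_x\cap L_y=A_{(x,y]}$ for $x\le y$.
\end{lem}

\begin{proof}
The first identity follows from the definition of $E_x^+$. It gives $s^*as=q'E_x^+(a)$, so $s^*[a,s]=q'(E_x^+(a)-a)$. Applying $E^+_{x-m}$ removes the factor $q'$ and proves the inequality. Every local operator lies in some $R_{x-m}$, so \eqref{dual} follows by density. The last assertions follow from \eqref{dual}, its mirror image, and $E_x^+(L_y)=A_{(x,y]}$.
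\end{proof}

A \emph{decay function} is a nonincreasing function $f:\ZZ_{\ge0}\to[0,\infty)$ tending to $0$. For real $r\ge0$ we put $f(r)=f(\lfloor r\rfloor)$.

\begin{defn}
An automorphism $\alpha$ of $A$ has \emph{tails} $f$ if $\alpha(A_I)\subseteq_{f(r)}A_{I^{+r}}$ for all $I$ and all integers $r\ge0$. Let $\cG_f$ be the set of such automorphisms. The set $\AQCA(A)$ of \emph{approximate QCA} is the union of the $\cG_f$ over all decay functions $f$.
\end{defn}

If $\alpha\in\cG_f$, then $\alpha(L_x)\subseteq_{f(r)}L_{x+r}$ and $\alpha(R_x)\subseteq_{f(r)}R_{x-r}$. Convergence of automorphisms always means pointwise norm convergence. Composition and inversion are continuous in this topology.

\begin{lem}\label{group}
If $\alpha\in\cG_f$, then $\alpha^{-1}\in\cG_{4f}$. The set $\AQCA(A)$ is a group containing all inner automorphisms, and each $\cG_f$ is compact and metrizable.
\end{lem}

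\begin{proof}
For contractions $a\in A_{(x,y]}$ and $b\in L_{x-r}$ we have $\|[\alpha^{-1}(a),b]\|=\|[a,\alpha(b)]\|\le2f(r)$. By \eqref{dual}, $E^+_{x-r}$ moves $\alpha^{-1}(a)$ by at most $2f(r)$. The same holds for $E^-_{y+r}$, which proves the first claim.

If $\alpha'\in\cG_{f'}$, then $\alpha\alpha'(A_I)\subseteq_{f(r)+2f'(r)}A_{I^{+2r}}$. Inner automorphisms are approximate QCA because every unitary is a norm limit of local unitaries. Finally, the $A_I$ are finite dimensional, so for local $a$ the set $\{\alpha^{\pm1}(a):\alpha\in\cG_f\}$ is totally bounded. A diagonal argument gives compactness, and separability of $A$ gives metrizability.
\end{proof}

If $\alpha$ has tails $f$ with $f(\ell)=0$, it is a \emph{QCA of spread at most $\ell$}. By the lemma, so is its inverse. A \emph{depth one circuit} is an automorphism $\Ad(\prod_ju_j)$, where the unitary gates $u_j$ are supported on disjoint intervals of bounded length. These generate the group $\FDQC(A)$.

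For $I=(x,y]$, define the groups
$$\Gamma_I=\cU(L_x)\,\cU(R_y),\qquad\Gamma_x=\Gamma_{(x,x]}.$$
The group $\Gamma_I$ commutes with $A_I$, is mapped to scalars by $E_I$, and contains $\Gamma_J$ for $J\supseteq I$. It is also norm closed. Indeed, suppose $a\in\cU(L_x)$, $b\in\cU(R_y)$ and $\|ab-1\|\le\eps$. Since $E_x^-(ab)$ is a multiple of $a$, we can adjust phases so that $\|a-1\|\le2\eps$ and $\|b-1\|\le3\eps$. Hence a sequence in $\Gamma_I$ with summable increments lifts to Cauchy sequences in $\cU(L_x)$ and $\cU(R_y)$.

The product of finitely many gates of a depth one circuit lies in $\cU(A_{I^{+\ell}})\Gamma_I$ for every $I$, where $\ell$ bounds the length of the gates. We relax this property by allowing tails.

\begin{defn}\label{qlc}
A sequence $(W_n)$ in $\cU(A)$ has \emph{boundary tails} $g$, for a decay function $g$, if
$$\limsup_n\ \dist\big(W_n,\ \cU(A_{I^{+r}})\Gamma_I\big)\le g(r)\qquad\text{for all $I$ and $r$.}$$
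An automorphism of the form $\lim_n\Ad W_n$ for such a sequence is a \emph{quasi-local circuit} with boundary tails $g$. We denote the set of all quasi-local circuits by $\QLC(A)$.
\end{defn}

\begin{lem}\label{normal}
$\QLC(A)$ is a normal subgroup of $\AQCA(A)$ containing $\FDQC(A)$. An automorphism which is a limit of quasi-local circuits with common boundary tails is a quasi-local circuit.
\end{lem}

\begin{proof}
Let $\gamma=\lim\Ad W_n$ and $\gamma'=\lim\Ad W_n'$ have boundary tails $g$, and let $\alpha\in\cG_g$. Clearly $\gamma\in\cG_{2g}$. Fix $I=(x,y]$ and $r$. We write $\approx$ for equality up to an error whose limit superior in $n$ is at most a universal multiple of $g(r)$. By polar decomposition, a unitary near a unital C*-subalgebra is near its unitary group, with at most twice the distance.

For products, write $W_n\approx uc$ and $W'_n\approx u'c'$ with $u\in\cU(A_{I^{+2r}})$, $c\in\Gamma_{I^{+r}}$, $u'\in\cU(A_{I^{+r}})$ and $c'\in\Gamma_I$, all depending on $n$. Then $W_nW_n'\approx(uu')(cc')$.

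For conjugation, $\alpha(u)$ is near $\cU(A_{I^{+3r}})$, and $\alpha$ maps the two factors of $c$ near $\cU(L_x)$ and $\cU(R_y)$. Thus $\alpha(W_n)$ is near $\cU(A_{I^{+3r}})\Gamma_I$.

For inverses, $W_n'^*\approx(c'^*u'^*c')c'^*$ and $c'^*u'^*c'\approx W_n'^*u'^*W_n'\approx\gamma'^{-1}(u'^*)$. The last step uses that pointwise convergence is uniform on the compact set $\cU(A_{I^{+r}})$. By Lemma \ref{group}, $\gamma'^{-1}(u'^*)$ is near $\cU(A_{I^{+2r}})$.

Depth one circuits lie in $\QLC(A)$ by the observation preceding the definition. The final assertion follows by a diagonal argument over the countably many pairs $(I,r)$.
\end{proof}

\subsection{Physical motivation}

Categorical spin chains describe the observables invariant under a symmetry. A fusion category corresponds to a finite, possibly non-invertible, symmetry, while a continuous symmetry gives infinitely many simple objects. For example, the Temperley--Lieb chain with $\delta=2$ is the $SU(2)$-invariant part of the spin-$\frac12$ chain. A QCA of the invariant algebra is a duality. Composing it with a symmetric time evolution usually destroys strict locality. It is therefore natural to ask whether tails create new types of duality, and whether they identify types that were distinct. Theorems \ref{A} and \ref{B} say that neither happens.

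\section{From approximate to strict QCA}\label{strict}

In this section we prove Theorem \ref{A}. Here the constants in $O(\cdot)$ are universal, and $\eps_0>0$ is a sufficiently small universal constant.

A \emph{cut} is a subalgebra $P=\theta(L_x)$ with $\theta\in\Aut(A)$. We put $P^c=P'\cap A=\theta(R_x)$ and $\Gamma(P)=\cU(P)\cU(P^c)$. The algebras $P$ and $P^c$ are each other's commutants in $A$, and both are ranges of conditional expectations.

\subsection{Perturbations of cuts}

We begin with a standard argument from perturbation theory; compare \cite{Chr}.

\begin{lem}\label{polar}
Let $F:A\to D$ be a unital conditional expectation and $B\subseteq D$ a $*$-subalgebra. Suppose $w\in\cU(A)$ satisfies $\|w-1\|\le\eps<1$ and $wBw^*\subseteq D$. Then there is $d\in\cU(D)$ with $\|d-1\|\le2\eps$ and $\Ad d=\Ad w$ on $B$. In particular, if $w$ normalizes a cut $P$ and $\|w-1\|\le\eps<1$, then $w\in\Gamma(P)$, with both factors within $3\eps$ of $1$.
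\end{lem}

\begin{proof}
For $b\in B$, applying $F$ to $wb=(wbw^*)w$ gives $F(w)b=(wbw^*)F(w)$. As $\|F(w)-1\|\le\eps$, the element $F(w)$ is invertible, and $|F(w)|$ commutes with $B$. Take $d=F(w)|F(w)|^{-1}$. For the last claim take $B=D=P$, so that $d^*w\in P^c$.
\end{proof}

\begin{lem}\label{localize}
Let $P\subseteq Q$ be cuts and $x\le y$. Let $W\in u\Gamma(P)\cap u'\Gamma(Q)$, where $u,u'$ are unitaries at distance less than $1$ from $1$. Suppose
$$L_x\subseteq P\cap WPW^*,\qquad R_y\subseteq Q^c\cap WQ^cW^*.$$
Then $W\,\cU(P)\,\cU(Q^c)$ contains an element of $A_{(x,y]}$. If $W=u=u'$, this element can be chosen within $O(\|u-1\|)$ of $1$.
\end{lem}

\begin{proof}
Write $W=upp'$ with $p\in\cU(P)$ and $p'\in\cU(P^c)$. Then $u^*L_xu\subseteq P$, so Lemma \ref{polar} gives $d\in\cU(P)$ such that $ud$ commutes with $L_x$. For $c=p^*d$, the unitary $Wc=udp'$ commutes with $L_x$. Symmetrically, there is $c'\in\cU(Q^c)$ such that $Wc'$ commutes with $R_y$. Now $c'$ commutes with $L_x$ and with $c$, and $c$ commutes with $R_y$. Hence $Wcc'\in R_x\cap L_y=A_{(x,y]}$. If $W=u=u'$, we take $p=p'=1$ on both sides and use the estimate in Lemma \ref{polar}.
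\end{proof}

The following is the main analytic step. For a C*-subalgebra $T\subseteq A$, let
$$\Delta_x(T)=\sup\{\|[t,b]\|:t\in T,\ b\in L_x,\ \|t\|,\|b\|\le1\}.$$

\begin{lem}\label{near}
Let $T=\theta(R_y)$ with $\theta\in\AQCA(A)$, and suppose $\Delta:=\Delta_x(T)\le2\eps_0$. Then there is $u\in\cU(A)$ with $\|u-1\|=O(\Delta)$ and $uTu^*\subseteq R_x$.
\end{lem}

\begin{proof}
We may assume $\Delta>0$. We claim that for every $\eta\in(0,\Delta]$ there is a unitary $u$ with
\begin{equation}\label{step}
\|u-1\|=O(\Delta),\qquad\Delta_x(uTu^*)=O(\eta).
\end{equation}
This suffices. The algebra $uTu^*$ again has the form required in the lemma, so we can apply \eqref{step} repeatedly, at least halving $\Delta_x$ each time. The product of the resulting unitaries converges in norm, is within $O(\Delta)$ of $1$, and conjugates $T$ into $L_x'\cap A=R_x$.

Let $G=\theta E_y^-\theta^{-1}$, a conditional expectation onto $T'\cap A$. By the mirror image of \eqref{dual}, $\|G(b)-b\|\le\Delta\|b\|$ for $b\in L_x$. Since $\theta\in\AQCA(A)$, there is a positive multiple $m$ of $k$ with $\Delta_{x-m}(T)\le\eta$. Put $E=E^+_{x-m}$, and let $s,q,q'$ be as in \eqref{s}. Below, $t$ is an arbitrary contraction in $T$, and $\approx$ means equality up to $O(\eta)$. By \eqref{dual}, $E(t)\approx t$.

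The self-adjoint element $EG(q)\in R_{x-m}$ is within $\Delta$ of $q$, and
$$[EG(q),E(t)]=E\big([G(q),E(t)-t]\big)\approx0 .$$
Let $p\in R_{x-m}$ be its spectral projection for $(\frac12,\infty)$. Writing $p$ as an integral of the resolvent over the circle $|\zeta-1|=\frac12$ shows that $\|p-q\|=O(\Delta)$ and $[p,E(t)]\approx0$. Choose $w\in\cU(R_{x-m})$ with $\|w-1\|=O(\Delta)$ and $wpw^*=q$. Define
$$a=wE(t)w^*\in R_{x-m},\qquad a'=E_x^+(a)\in R_x,\qquad\tilde s=wG(s)w^*.$$
Then $\|\tilde s-s\|=O(\Delta)$ and $[\tilde s,a]\approx0$. Also $qa\approx qaq=qa'$ by Lemma \ref{haag}. Since $s^*=s^*q$ and $a'$ commutes with $s^*$, we obtain
$$s^*\tilde s\,a\approx s^*qa\,\tilde s\approx s^*qa'\,\tilde s=a'\,s^*\tilde s .$$
Apply $E$, which is a bimodule map over $R_{x-m}$. For $z=E(s^*\tilde s)$ this gives
$$za\approx a'z,\qquad\|z-1\|=\|z-E(q')\|=O(\Delta).$$
The elements $z$ and $w$ do not depend on $t$. Replacing $t$ by $t^*$ and taking adjoints gives $az^*\approx z^*a'$. Hence $[z^*z,a]\approx0$, and so $[|z|^{-1},a]\approx0$ by the power series at $1$. The unitary $u=z|z|^{-1}w$ therefore satisfies $utu^*\approx a'\in R_x$. This proves \eqref{step}.
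\end{proof}

\begin{lem}\label{sandwich}
Let $\alpha\in\AQCA(A)$, $x\le y$, $r\ge0$ and $\eps\le\eps_0$. Suppose $\alpha(R_x)\subseteq_\eps R_{x-r}$ and $\alpha(L_y)\subseteq_\eps L_{y+r}$. Then there is $w\in\cU(A)$ with $\|w-1\|=O(\eps)$ and
$$L_{x-r}\subseteq w\alpha(L_x)w^*\subseteq w\alpha(L_y)w^*\subseteq L_{y+r}.$$
\end{lem}

\begin{proof}
Lemma \ref{near} and its mirror image give unitaries $w_1,w_2$ within $O(\eps)$ of $1$ with $w_1\alpha(L_y)w_1^*\subseteq L_{y+r}$ and $w_2\alpha(R_x)w_2^*\subseteq R_{x-r}$. Taking commutants, $w_2^*L_{x-r}w_2\subseteq\alpha(L_x)$. Thus $w_1w_2^*$ conjugates $L_{x-r}$ into $w_1\alpha(L_x)w_1^*\subseteq L_{y+r}$. By Lemma \ref{polar}, some $d\in\cU(L_{y+r})$ within $O(\eps)$ of $1$ acts on $L_{x-r}$ in the same way. Take $w=d^*w_1$.
\end{proof}

\subsection{Assembling a QCA}

\begin{prop}\label{round}
Let $\alpha\in\cG_f$, and let $r\ge1$ satisfy $f(r)\le\eps_0$. There are a QCA $\beta$ of spread at most $3r$ and unitaries $V_n$ with $\alpha^{-1}\beta=\lim_n\Ad V_n$ such that:
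\begin{enumerate}
\item $(V_n)$ has boundary tails depending only on $f$ and $r$;
\item for each $I$ and all large $n$, $\dist(V_n,\Gamma_I)=O\big((1+|I|/r)f(r)\big)$.
\end{enumerate}
In particular $\alpha^{-1}\beta\in\QLC(A)$, and $\|\alpha(a)-\beta(a)\|=O\big((1+|I|/r)f(r)\big)\|a\|$ for $a\in A_I$.
\end{prop}

\begin{proof}
Call a unitary \emph{small} if it is within $O(f(r))$ of $1$. Put $x_j=2rj$ and $N_j=\alpha(L_{x_j})$. Lemma \ref{sandwich} gives small unitaries $u_j$ such that the cuts $P_j=u_jN_ju_j^*$ satisfy
$$L_{x_j-r}\subseteq P_j\subseteq L_{x_j+r}.$$
In particular $P_{j-1}\subseteq P_j$, so $u_j^*u_{j-1}$ conjugates $N_{j-1}$ into $N_j$. By Lemma \ref{polar}, a small $d_j\in\cU(N_j)$ acts on $N_{j-1}$ in the same way. Then $w_j=u_jd_j$ conjugates both $N_{j-1}$ onto $P_{j-1}$ and $N_j$ onto $P_j$. Hence $w_j^*w_{j+1}$ normalizes $N_j$, and Lemma \ref{polar} gives
$$w_{j+1}=w_ja_jb_j\qquad\text{with small }a_j\in\cU(N_j),\ b_j\in\cU(N_j^c).$$

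For $i<l$ and $J=(x_i,x_l]$, set $W_J=w_{i+1}b_{i+1}\cdots b_{l-1}$. We have $w_jb_j=w_{j+1}a_j^*$, and $b_j$ commutes with $a_{j'}$ for $j'\le j$. By induction on $j$,
\begin{equation}\label{slide}
W_J=w_j\,(a_{j-1}^*\cdots a_{i+1}^*)\,(b_j\cdots b_{l-1})\in w_j\,\cU(N_{j-1})\,\cU(N_j^c)\qquad(i<j\le l).
\end{equation}
Thus $W_JN_jW_J^*=P_j$ for $i\le j\le l$. Extending $J$ by one step to the right multiplies $W_J$ on the right by $b_l$. Extending it by one step to the left multiplies $W_J$ on the right by $a_i^*$. Therefore
\begin{equation}\label{coherent}
W_{J'}\in W_J\,\alpha(\Gamma_J)\qquad\text{for }J'\supseteq J.
\end{equation}
It follows that the maps $\Ad W_J\circ\alpha$ on $A_J$ are compatible, and define an isometric $*$-endomorphism $\beta$ of $A$. Moreover $\beta(A_J)=P_i^c\cap P_l$, so
$$A_{(x_i+r,\,x_l-r]}\subseteq\beta(A_J)\subseteq A_{(x_i-r,\,x_l+r]}.$$
Hence $\beta$ is onto. Every interval $I$ satisfies $I\subseteq J\subseteq I^{+2r}$ for some $J$ as above, so $\beta$ has spread at most $3r$.

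Let $V_n=\alpha^{-1}(W_{(x_{-n},x_n]})$. Then $\Ad V_n\to\alpha^{-1}\beta$. Assertion (2) follows from \eqref{coherent}, because $W_J$ is a product of $l-i$ small unitaries.

For (1), fix $J$ and $\rho\ge r$. Lemma \ref{sandwich} gives $w$ with $\|w-1\|=O(f(\rho))$ such that $P=wN_iw^*$ contains $L_{x_i-\rho}$ and $Q=wN_lw^*$ is contained in $L_{x_l+\rho}$. By \eqref{slide},
$$W_Jw^*\in w_{i+1}w^*\,\Gamma(P)\ \cap\ w_lw^*\,\Gamma(Q),$$
and this unitary conjugates $P,Q$ onto $P_i,P_l$. Lemma \ref{localize} gives $c\in\alpha(\Gamma_J)$ with $W_Jcw^*\in A_{J^{+\rho}}$. So $W_J$ is within $O(f(\rho))$ of $\cU(A_{J^{+\rho}})\alpha(\Gamma_J)$. By \eqref{coherent} and Lemma \ref{group}, $V_n$ is within $O(f(\rho))$ of $\cU(A_{J^{+2\rho}})\Gamma_J$ for large $n$. If $I\subseteq J\subseteq I^{+2r}$, this set is contained in $\cU(A_{I^{+4\rho}})\Gamma_I$. This proves (1).
\end{proof}

\subsection{Recognizing circuits}

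\begin{prop}\label{circuit}
Let $(V_n)$ have boundary tails $g$, and suppose $\gamma=\lim\Ad V_n$ is a QCA of spread at most $\ell$, where $\ell\ge1$.
\begin{enumerate}
\item $\gamma$ is a product of two depth one circuits.
\item If $\limsup_n\dist(V_n,\Gamma_I)\le\eps\le\eps_0$ whenever $|I|\le2\ell$, the gates can be chosen within $O(\eps)$ of $1$ and supported on intervals of length $2\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
Each $\cU(A_{I^{+r}})$ is compact, so $(V_n)$ is totally bounded for the pseudometric $(V,V')\mapsto\dist(V,V'\Gamma_I)$. This pseudometric is complete, since a sequence with summable increments has norm Cauchy coset representatives. After passing to a subsequence, we thus have unitaries $u_I$ with $\dist(V_n,u_I\Gamma_I)\to0$ for every $I$. As $\Gamma_I$ is closed,
$$\gamma=\Ad u_I\ \text{on }A_I,\qquad u_J\in u_I\Gamma_I\ \text{for }J\supseteq I .$$
Write $u_x=u_{(x,x]}$. These relations give $\gamma(L_x)\subseteq u_xL_xu_x^*$ and $\gamma(R_x)\subseteq u_xR_xu_x^*$. Taking commutants shows that both are equalities.

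For (1), increase $\ell$ so that $g(\ell)<1$. Changing $u_x$ within its coset, we may write $u_x=cu$ with $c\in\cU(A_{(x-\ell,x+\ell]})$ and $\|u-1\|<1$. For (2), keep $\ell$, and take $c=1$ and $\|u-1\|\le2\eps$. In either case $uL_xu^*=c^*\gamma(L_x)c$ contains $L_{x-\ell}$, and similarly $uR_xu^*$ contains $R_{x+\ell}$. Put $x_j=2\ell j$. By Lemma \ref{localize} with $P=Q=L_{x_j}$, there are unitaries
$$c_j\in u_{x_j}\Gamma_{x_j}\cap A_{(x_j-\ell,\,x_j+\ell]}.$$
In case (2) they are within $O(\eps)$ of $1$.

For $J=(x_i,x_l]$ let $z_J=(c_i\cdots c_l)^*u_J$. The $c_j$ commute, and $c_{j'}\in\Gamma_{x_j}$ for $j'\ne j$. Hence $z_J\in\Gamma_{x_j}$ for all $i\le j\le l$. Write $z_J=a_jb_j$ with $a_j\in\cU(L_{x_j})$ and $b_j\in\cU(R_{x_j})$, and let $I_j=(x_{j-1},x_j]$. Then $d_j:=a_{j-1}^*a_j=b_{j-1}b_j^*$ lies in $A_{I_j}$, and
$$z_J=a_i\,d_{i+1}\cdots d_l\,b_l\in d_j\Gamma_{I_j}.$$
We also have $z_J\in\Gamma_{I_j}z_{I_j}\Gamma_{I_j}$. Since $\Gamma_{I_j}$ commutes with $A_{I_j}$ and meets it only in scalars, $d_j$ is independent of $J$ up to a phase. On each $A_J$, and hence on $A$, we conclude that
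$$\gamma=\Ad\Big(\prod_jc_j\Big)\circ\Ad\Big(\prod_jd_j\Big).$$
In case (2), $z_{I_j}$ is within $O(\eps)$ of $\Gamma_{I_j}$, and hence so is $d_j$. Applying $E_{I_j}$ shows that $d_j$ is within $O(\eps)$ of a scalar, and we adjust its phase.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The homomorphism $\QCA(A)\to\AQCA(A)/\QLC(A)$ is onto by Proposition \ref{round}. Its kernel is $\FDQC(A)$ by Lemma \ref{normal} and Proposition \ref{circuit}. On a fusion spin chain, $\ind$ and $\DHR$ are homomorphisms on $\QCA(A)/\FDQC(A)$ by \cite{JL} and \cite{DHR}, which gives the last assertion.
\end{proof}

We denote the resulting homomorphism by $\kappa:\AQCA(A)\to\QCA(A)/\FDQC(A)$.

\begin{remark}
On a fusion spin chain the extended index is still a ratio of Jones indices. Let $\cA_x$ be the weak closure of $L_x$ in the tracial representation. In Proposition \ref{round} we have $\beta(L_0)=u_0\alpha(L_0)u_0^*$, so the definition in \cite{JL} gives
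\begin{equation}\label{formula}
\ind(\alpha)=\left(\frac{[u_0\alpha(\cA_0)u_0^*:\cA_{-r}]}{[\cA_0:\cA_{-r}]}\right)^{1/2}.
\end{equation}
\end{remark}

\section{Hamiltonian evolutions}\label{ham}

In this section we prove Theorem \ref{B}. An \emph{interaction} $H$ assigns to each nonempty interval $Z$ an integrable function $h_Z$ from $[0,1]$ to the self-adjoint part of $A_Z$. Put
$$\mathsf h_r(t)=\sup_x\sum_{Z\ni x,\ |Z|>r}\|h_Z(t)\|,\qquad\|H\|_r=\int_0^1\mathsf h_r(t)\,dt .$$
We call $H$ \emph{summable} if $\|H\|_0<\infty$ and $\|H\|_r\to0$. For a finite set $S$ of intervals, let $U_S$ solve $U_S'=iU_S\sum_{Z\in S}h_Z$ with $U_S(0)=1$. We write $U_N$ when $S$ consists of all subintervals of $(-N,N]$.

The first direction is a Lieb--Robinson estimate, obtained from the usual interaction picture argument for chains with bounded surface energy; compare \cite[Section 6.2]{BR}. We give the proof because we need the estimate for the unitaries themselves.

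\begin{prop}\label{forward}
If $H$ is summable, then $\tau_t^H=\lim_N\Ad U_N(t)$ exists and is a deformation inside $\QLC(A)$. If $\|H\|_r=O(r^{-\nu})$, its tails are $O(r^{-\nu})$. If $\|H\|_r$ decays exponentially, so do its tails.
\end{prop}

\begin{proof}
Let $D(r,t)=\sup_{S,I}\dist\big(U_S(t),\cU(A_{I^{+r}})\Gamma_I\big)$ for $r\ge0$, and $D(r,t)=2$ for $r<0$. Fix $S$ and $I=(x,y]$. Let $S'\subseteq S$ consist of the intervals contained in $(-\infty,x]$ or in $(y,\infty)$. Then $U_{S'}\in\Gamma_I$, and $W=U_SU_{S'}^*$ satisfies
$$W'=iW\Theta,\qquad\Theta=\sum_{Z\in S\setminus S'}U_{S'}h_ZU_{S'}^*.$$
The terms with $Z\subseteq I$ lie in $A_I$. Every other $Z$ contains the site $x$ or the site $y$, and its term is within $2\|h_Z\|D(r-|Z|,t)$ of $A_{I^{+r}}$. Comparing $W$ with the unitary generated by $E_{I^{+r}}(\Theta)$ gives
\begin{equation}\label{rec}
D(r,t)\le8\int_0^t\sup_x\sum_{Z\ni x}\|h_Z(t')\|\,D(r-|Z|,t')\,dt'\qquad(r\ge0).
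\end{equation}
For any integer $R\ge0$, separating the terms with $|Z|>R$ yields
$$D(r,t)\le16\|H\|_R+8\int_0^t\mathsf h_0(t')D(r-R,t')\,dt'.$$
Iterate this, taking $R=\lfloor r/(2n^2)\rfloor$ at the $n$th step. These numbers sum to at most $r$, and the remainder after $n$ steps is at most $2(8\|H\|_0)^n/n!$. Hence
$$D(r,t)\le g(r):=16\sum_{n\ge1}\frac{(8\|H\|_0)^{n-1}}{(n-1)!}\,\|H\|_{\lfloor r/(2n^2)\rfloor}.$$
By dominated convergence, $g$ is a decay function. If $\|H\|_R\le C(1+R)^{-\nu}$, the last factor is at most $C(2n^2/r)^\nu$, so $g(r)=O(r^{-\nu})$.

If $\|H\|_r$ decays exponentially, then $M(t)=\sup_x\sum_{Z\ni x}e^{\mu|Z|}\|h_Z(t)\|$ is integrable for some $\mu>0$. By \eqref{rec}, $\Psi(t)=\sup_{r\le r_0}e^{\mu r}D(r,t)$ satisfies $\Psi(t)\le2+8\int_0^tM\Psi$. Gr\"onwall's inequality bounds $\Psi$ independently of $r_0$, so $D$ decays exponentially.

It remains to take the limit. Let $a$ be local and $N<N'$. By Duhamel's formula,
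$$\|\Ad U_{N'}(t)(a)-\Ad U_N(t)(a)\|\le\int_0^t\sum_{Z\not\subseteq(-N,N]}\|[h_Z(t'),b(t')]\|\,dt',$$
where $b(t')=\Ad(U_N(t')^*U_N(t))(a)\in A_{(-N,N]}$. Only intervals containing $-N$ or $N$ contribute. Those longer than $N/2$ contribute at most $4\|H\|_{N/2}\|a\|$. The others have total integrated norm at most $2\|H\|_0$ and are at distance at least $N/2$ from the origin. The estimate on $D$ also applies to the evolution from $t'$ to $t$, so their contribution tends to $0$ as well. Thus the limit exists, uniformly in $t$ for each $a$. It is an automorphism by compactness of $\cG_{2g}$, and a quasi-local circuit by definition.
\end{proof}

\begin{prop}\label{converse}
Let $\alpha\in\cG_f$. There is a deformation $(\alpha_t)_{t\in[0,1]}$ from a QCA $\beta$ to $\alpha$, with tails $O(f(\cdot/39))$, such that $\alpha_t\in\beta\,\FDQC(A)$ for $t<1$ and $\kappa(\alpha)=[\beta]$. If $\sum_jf(2^j)<\infty$, then $\alpha_t=\beta\circ\tau_t^H$ for a summable interaction with
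\begin{equation}\label{Hbound}
\|H\|_\rho=O\Big(\sum_{j\ge0:\ 18\cdot2^j>\rho}f(2^j)\Big).
\end{equation}
\end{prop}

\begin{proof}
Let $r_0\ge k$ be a power of $2$ with $f(r_0)$ sufficiently small, and put $r_j=2^jr_0$. Let $\beta_j$ and $V_n^{(j)}$ be given by Proposition \ref{round} at scale $r_j$, and let $\beta=\beta_0$. The QCA
$$\gamma_j=\beta_j^{-1}\beta_{j+1}=\lim_n\Ad\big(V_n^{(j)*}V_n^{(j+1)}\big)$$
has spread at most $9r_j$. The displayed sequence has boundary tails by the proof of Lemma \ref{normal}. It is eventually within $O(f(r_j))$ of $\Gamma_I$ when $|I|\le18r_j$. By Proposition \ref{circuit}, $\gamma_j$ is a product of two layers of gates $e^{ih}$ of length $18r_j$, with $\|h\|=O(f(r_j))$.

Define $H$ by running these two layers one after the other, at constant speed, during the time interval $[1-2^{-j},1-2^{-j-1}]$. Then \eqref{Hbound} holds. For $t$ in this time interval, let $\alpha_t$ be $\beta_j$ composed with the part of $\gamma_j$ completed at time $t$. It has spread at most $39r_j$, and
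\begin{equation}\label{close}
\|\alpha_t(a)-\alpha(a)\|=O\big((1+|I|/r_j)f(r_j)\big)\|a\|\qquad(a\in A_I).
\end{equation}
So $\alpha_1=\alpha$ extends the path continuously. If $\sum_jf(2^j)<\infty$, then $H$ is summable, and $\alpha_t=\beta\tau_t^H$ holds for $t<1$ by construction and for $t=1$ by continuity.

It remains to bound the tails of $\alpha_t$ at distances $\rho<39r_j$. Choose a multiple $m$ of $k$ in $[39r_j,40r_j]$, and let $s\in L_{x-\rho}$ be the element \eqref{s} at position $x-\rho$. The operator $\alpha_t^{-1}(s)$ is supported on $O(r_j)$ sites, so \eqref{close} gives $\|\alpha_t^{-1}(s)-\alpha^{-1}(s)\|=O(f(r_j))$. For a contraction $a\in R_x$ we have $\alpha_t(a)\in R_{x-\rho-m}$, and Lemma \ref{haag} gives
$$\|\alpha_t(a)-E^+_{x-\rho}\alpha_t(a)\|\le\|[a,\alpha_t^{-1}(s)]\|\le\|[\alpha(a),s]\|+O(f(r_j))=O(f(\rho/39)).$$
Together with the mirror estimate, this proves the claim.
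\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Combine the two propositions. The right side of \eqref{Hbound} is $O(\rho^{-\nu})$ if $f(r)=O(r^{-\nu})$, and decays exponentially if $f$ does. If $\alpha\in\QLC(A)$, then $\beta$ is a finite depth circuit by Theorem \ref{A}. It is then generated by a summable interaction of finite range, which we run before $H$. Rescaling time does not change the integrated norms.
\end{proof}

\section{Deformations on fusion spin chains}

In this section we prove Theorem \ref{C}. Call a categorical spin chain \emph{rigid} if every sequence of QCA of bounded spread which converges to the identity eventually lies in $\FDQC(A)$.

\begin{prop}\label{paths}
If $A$ is rigid, then $\kappa$ is locally constant on each $\cG_f$, and the three conditions of Theorem \ref{C} are equivalent.
\end{prop}

\begin{proof}
Suppose $\alpha_n\to\alpha$ in $\cG_f$ and $\kappa(\alpha_n)\ne\kappa(\alpha)$ for all $n$. Apply Proposition \ref{round} at a fixed scale to get QCA $\beta_n$ of bounded spread. By compactness we may assume that $\beta_n$ converges to a QCA $\beta$. The quasi-local circuits $\alpha_n^{-1}\beta_n$ have common boundary tails, so $\alpha^{-1}\beta\in\QLC(A)$ by Lemma \ref{normal}. By rigidity, $\kappa(\alpha_n)=[\beta_n]=[\beta]=\kappa(\alpha)$ for large $n$, a contradiction.

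Hence each of (2) and (3) implies (1). Conversely, if (1) holds, the deformation in Proposition \ref{converse} consists of finite depth circuits for $t<1$, which gives (2). Its initial point can be deformed to the identity by shrinking the gates, which gives (3).
\end{proof}

To prove that fusion spin chains are rigid, we first correct a QCA near the identity so that it is exactly the identity on a window. We then split it into two QCA supported on half-lines, and show that these are circuits. The first lemma holds for all categorical spin chains.

\begin{lem}\label{fixcut}
Let $\beta_n\to\id$ be QCA of spread at most $\ell$, and let $x\in\ZZ$. For large $n$ there are $u_n\in\cU(A_{(x-\ell,x+\ell]})$ with $u_n\to1$ and $u_n\beta_n(L_x)u_n^*=L_x$.
\end{lem}

\begin{proof}
Take $s$ as in \eqref{s} with $m\ge\ell$. For a contraction $a\in R_x$, Lemma \ref{haag} gives
$$\dist(\beta_n(a),R_x)\le\|[a,\beta_n^{-1}(s)]\|\le2\|\beta_n^{-1}(s)-s\|\to0.$$
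The mirror estimate also holds. Lemma \ref{sandwich} with $r=0$ and $y=x$ gives unitaries $w_n\to1$ with $w_n\beta_n(L_x)w_n^*=L_x$. Now apply Lemma \ref{localize} with $P=Q=\beta_n(L_x)$.
\end{proof}

For the rest of the section $A$ is a fusion spin chain, and $Y=X^m$ contains every simple object. This holds for all large $m$.

\begin{lem}\label{split}
Suppose a QCA $\beta$ preserves $R_{-2m}$ and $R_{-m}$ and fixes $A_{(-2m,0]}$ pointwise. Then there is a QCA $\beta^+$ which is the identity on $L_0$ and equals $\beta$ on $R_{-2m}$.
\end{lem}

\begin{proof}
Let $\ell$ bound the spread of $\beta$. For $n\ge0$, $\beta$ restricts to a $*$-homomorphism $\End(Y^2\otimes X^n)\to\End(Y^2\otimes X^{n+\ell})$ which is a bimodule map over $\End(Y^2)$. Every object is a summand of a direct sum of copies of $Y^2$. So this map extends uniquely to maps
$$\Phi:\cC(U\otimes X^n,U'\otimes X^n)\to\cC(U\otimes X^{n+\ell},U'\otimes X^{n+\ell})$$
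natural in $U,U'\in\cC$. They preserve identities, composition and adjoints, and $\Phi(\xi\otimes1_X)=\Phi(\xi)\otimes1_X$.

Let $\xi\in\End(Y\otimes X^n)$. Since $\beta$ preserves $R_{-m}$, we have $\Phi(1_Y\otimes\xi)=1_Y\otimes\xi'$ for some $\xi'$. Compressing by an isometry $\one\to Y$ shows that $\xi'=\Phi(\xi)$. By naturality,
\begin{equation}\label{module}
\Phi(1_T\otimes\xi)=1_T\otimes\Phi(\xi)\qquad\text{for all objects $T$ and all $\xi$.}
\end{equation}
Taking $U=U'=X^N$, we get compatible maps $A_{(-N,n]}\to A_{(-N,n+\ell]}$. They define an endomorphism $\beta^+$ with the required restrictions, and $\beta^+(A_I)\subseteq A_{I^{+\ell}}$ for all $I$. By uniqueness of the natural extension, $(\beta^{-1})^+$ is its inverse.
\end{proof}

\begin{lem}\label{half}
A QCA which is the identity on some $L_x$ or some $R_x$ is a finite depth circuit.
\end{lem}

\begin{proof}
We may assume that $\gamma$ is the identity on $L_0$ and has spread at most $\ell$. The preceding construction applies for every large $m$, and by \eqref{module} always gives the same $\Phi$. So $\gamma=\Phi$ on every $A_{(-N,n]}$.

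For fixed $n\ge0$, every object is a summand of some $U\otimes X^n$. Thus $\Phi$ extends to a unitary endofunctor of $\cC$ as a left $\cC$-module category. Such a functor is unitarily isomorphic to $-\otimes Z_n$, where $Z_n$ is its value on $\one$. We obtain a unitary $w_n:X^n\otimes Z_n\to X^{n+\ell}$ with
$$\Phi(\xi)=(1_{U'}\otimes w_n)(\xi\otimes1_{Z_n})(1_U\otimes w_n^*).$$

Let $d$ be the rank of $\cC$. Since $\Phi(\xi\otimes1_{X^d})=\Phi(\xi)\otimes1_{X^d}$, we have $X^d\otimes Z_{n+d}\cong Z_n\otimes X^d$. In the Grothendieck ring, $[X]^{n+d}([Z_{n+d}]-[X]^\ell)=0$. The kernels of the powers of a $d\times d$ matrix are constant from the $d$th power on, so $[X]^d[Z_{n+d}]=[X]^{d+\ell}$. Therefore $Z_n\otimes X^d\cong X^e$, where $e=d+\ell$ does not depend on $n$. With this identification, $w_n\otimes1_{X^d}$ is a unitary $W_n\in A_{(0,n+e]}$ with $\gamma=\Ad W_n$ on $L_n$. Put $W_n=1$ for $n<0$.

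Let $I=(x,y]$ and $n\ge y$. Then $W_y^*W_n\in R_y$ and $W_{x-e}\in L_x$. The unitary $c=W_yW_{x-e}^*$ lies in $L_{y+e}$ and commutes with $\gamma(L_{x-e})\supseteq L_{x-e-\ell}$. Hence
$$W_n=c\,W_{x-e}\,(W_y^*W_n)\in\cU(A_{I^{+(e+\ell)}})\Gamma_I.$$
Since $\gamma=\lim\Ad W_n$, Proposition \ref{circuit} shows that $\gamma\in\FDQC(A)$.
\end{proof}

We will use Ocneanu rigidity in the following form: there are only finitely many isomorphism classes of tensor functors between two given fusion categories \cite[Theorem 2.31]{ENO}.

\begin{thm}\label{rigid}
Every fusion spin chain is rigid.
\end{thm}

\begin{proof}
Let $\beta_n\to\id$ have spread at most $\ell$, and take $m\ge2\ell$. We may compose $\beta_n$ with conjugation by local unitaries, since this does not change its class. By Lemma \ref{fixcut}, we may assume that $\beta_n$ preserves $L_0,L_m,L_{2m},L_{3m}$ and still tends to the identity. It then preserves $A_{(im,jm]}$ for $0\le i<j\le3$. An automorphism of a finite dimensional C*-algebra near the identity is implemented by a unitary near $1$. So we may also assume that $\beta_n$ fixes each of the three blocks $A_{((j-1)m,jm]}$ pointwise. We take $n$ large and drop it from the notation.

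Write $\beta=\Ad\Omega$ on $A_{(0,2m]}$ and $\beta=\Ad\Omega'$ on $A_{(m,3m]}$, with $\Omega,\Omega'$ near $1$. Both commute with $\End(Y)\otimes\End(Y)$. As $Y$ contains all simple objects, they extend uniquely to natural unitaries $\Omega_{U,V},\Omega'_{U,V}\in\End(U\otimes V)$.

Let $\mathbb T$ be the compact group of unitary natural automorphisms of the identity functor. For $\lambda,\mu\in\mathbb T$ we may replace $\Omega_{U,V}$ by $(\lambda_U\otimes1)\Omega_{U,V}\mu_{U\otimes V}$. Indeed, $\mu_{Y\otimes Y}$ is central, and inserting $\lambda$ amounts to composing $\beta$ with conjugation by a central unitary of the first block. The choices $\mu_V=\Omega_{\one,V}^{-1}$ and $\lambda_U=(\Omega_{U,\one}\mu_U)^{-1}$ give $\Omega_{\one,V}=1$ and $\Omega_{U,\one}=1$, with $\Omega$ still near $1$. We normalize $\Omega'$ in the same way, using the third block.

Now write $\beta=\Ad\Theta$ on $A_{(0,3m]}$. Then $(\Omega\otimes1)^*\Theta$ commutes with $\End(Y^2)\otimes\End(Y)$, and $(1\otimes\Omega')^*\Theta$ commutes with $\End(Y)\otimes\End(Y^2)$. They extend to natural unitaries $M,M'$ satisfying
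$$(\Omega_{U,V}\otimes1_W)\,M_{U\otimes V,W}=(1_U\otimes\Omega'_{V,W})\,M'_{U,V\otimes W}.$$
Multiplying $\Theta$ by a central unitary, we arrange $M_{U,\one}=1$. Setting $V=\one$, then $W=\one$, then $U=\one$ gives $M=M'$, $M'=\Omega$ and $M=\Omega'$. So the displayed equation says that $\Omega^{-1}$ is a unitary tensor structure on the identity functor.

Isomorphic unitary tensor structures lie in the same $\mathbb T$-orbit, as one sees by taking the polar part of an isomorphism. By Ocneanu rigidity there are finitely many orbits. They are compact, so each is open in the space of unitary tensor structures. Hence for large $n$ we have $\Omega_{U,V}=(\lambda_U\otimes\lambda_V)\lambda_{U\otimes V}^{-1}$ for some $\lambda\in\mathbb T$. After composing with $\Ad(\lambda_Y^*\otimes\lambda_Y^*)$, the QCA $\beta$ fixes $A_{(0,2m]}$ pointwise and preserves $R_0$ and $R_m$.

By a translate of Lemma \ref{split}, there is a QCA $\beta^+$ which is the identity on $L_{2m}$ and such that $(\beta^+)^{-1}\beta$ is the identity on $R_0$. Both are finite depth circuits by Lemma \ref{half}, and hence so is $\beta$.
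\end{proof}

Theorem \ref{C} follows from Theorem \ref{rigid}, Proposition \ref{paths} and Theorem \ref{A}.

\section{The index for the $\Fib$ and Temperley--Lieb chains}

In this section $\cC$ is the Temperley--Lieb category with loop parameter $\delta\ge2$, $X$ is its generating object, and $A=A(\cC,X)$. Its fusion rules are those of $SU(2)$, so its Grothendieck ring is the polynomial ring $\ZZ[t]$ with $t=[X]$. The algebra $\End(X^n)$ is generated by the Jones projections. Its dimension is the $n$th Catalan number, which is strictly increasing for $n\ge1$. Let $\sigma$ be translation by one site to the right.

We use the fact that $\cC$ is \emph{torsion-free} \cite{ADC}; see also \cite{Voigt}. This means the following. Let $\cM$ be a nonzero indecomposable semisimple module C*-category over $\cC$. Suppose that for any two objects $M,M'$, the space $\cM(U\otimes M,M')$ vanishes for all but finitely many simple $U$. Then $\cM$ is unitarily equivalent to the regular module $\cC$.

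The next lemma replaces the subfactor arguments of \cite[Section 5]{JL}, which use finite depth.

\begin{lem}\label{tlcut}
Let $\beta$ be a QCA and suppose $P=\beta(L_x)$ satisfies $L_y\subseteq P\subseteq L_z$, where $y\le z$. Then $uPu^*=L_{x'}$ for some $u\in\cU(A_{(y,z]})$ and some $x'\in[y,z]$.
\end{lem}

\begin{proof}
Local operators are dense in both $P$ and $P^c\subseteq R_y$. Put $V=X^{z-y}$. For $U,U'\in\cC$, let $\cM(U,U')$ consist of the $\xi\in\cC(U\otimes V,U'\otimes V)$ such that
$$(\xi\otimes1)(1_U\otimes b)=(1_{U'}\otimes b)(\xi\otimes1)\qquad\text{for all $z'\ge z$ and $b\in P^c\cap A_{(y,z']}$.}$$
These spaces are closed under composition, adjoints and left tensoring, and contain $\cC(U,U')\otimes1_V$. Moreover $\cM(X^n,X^n)=P\cap A_{(y-n,z]}$. Adding subobjects gives a semisimple left module C*-category $\cM$, generated by the object $Y$ corresponding to $U=\one$. It comes with a faithful unitary module functor $F:\cM\to\cC$ such that $F(Y)=V$.

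Faithfulness of $F$ gives the finiteness condition above. A nontrivial decomposition of $\cM$ would give a nontrivial projection in $\End(Y)$ which is central in $P$. This is impossible, since $P\cap P^c=\beta(L_x\cap R_x)=\CC$. So we may identify $\cM$ with $\cC$, and then $F\cong-\otimes Z$ for some object $Z$. This gives a unitary $u:V\to Y\otimes Z$ such that $1\otimes u$ conjugates $P\cap A_{(y-n,z]}$ onto $\End(X^n\otimes Y)\otimes1_Z$ for all $n$.

Now $[Y][Z]=t^{z-y}$ in $\ZZ[t]$. By unique factorization and positivity of dimensions, $Y\cong X^{x'-y}$ and $Z\cong X^{z-x'}$ for some $x'\in[y,z]$. With these identifications, $u$ is the required unitary.
\end{proof}

With this lemma in hand, we follow the two-layer strategy that \cite{JL} uses for $\Fib$.

\begin{thm}\label{tl}
For every $\delta\ge2$, the group $\QCA(A)/\FDQC(A)$ is infinite cyclic and generated by $\sigma$. Moreover $A$ is rigid.
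\end{thm}

\begin{proof}
Let $\beta$ have spread at most $\ell$, and put $m=2\ell+2$. By Lemma \ref{tlcut}, after composing with a depth one circuit we have $\beta(L_{jm})=L_{jm+n_j}$ for all $j$, where $|n_j|\le\ell$. Taking relative commutants gives $\End(X^m)\cong\End(X^{m+n_j-n_{j-1}})$, so $n_j$ is constant. Composing with a translation, we may assume that $\beta$ preserves every $L_{jm}$.

Fix $j$, and consider $x=(j-1)m+1,\dots,jm-1$ in turn. Suppose that $\beta$ already preserves $L_{x-1}$. By Lemma \ref{tlcut}, a unitary in $A_{(x-1,jm]}$ conjugates $\beta(L_x)$ onto some $L_{x'}$. Comparing the dimensions of the intersections with $R_{(j-2)m}$ gives $x'=x$. This unitary normalizes $\beta(L_y)$ for all $y\le x-1$ and all $y\ge jm$. So the corrections in different blocks do not interfere, and together they form a depth one circuit.

After composing with this circuit, $\beta$ preserves every $L_x$, and hence every $A_I$. The Jones projection $e\in A_{(x,x+2]}\cong\CC^2$ is sent to $e$ or to $1-e$. In $A_{(x,x+3]}\cong M_2(\CC)\oplus\CC$, the projection $e$ is minimal and $1-e$ is not. So $\beta$ fixes all Jones projections, and $\beta=\id$. This shows that $\sigma$ generates the quotient.

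A finite depth circuit $\gamma$ maps each $L_n$ to its conjugate by a local unitary. Suppose that $\gamma\sigma^n(L_0)$ is conjugate to $L_0$ by a local unitary. Then so is $L_n$. Intersecting with $R_{-N}$ for large $N$ gives $\End(X^{N+n})\cong\End(X^N)$, so $n=0$. It follows that $\sigma$ has infinite order in the quotient. By Lemma \ref{fixcut}, it also follows that $A$ is rigid.
\end{proof}

For these chains we define $\ind(\alpha)=\delta^n$ when $\kappa(\alpha)=[\sigma]^n$. The definition in \cite{JL} assumes a unique tracial state, which fails here. However, Theorem \ref{tl} shows that QCA preserve the Markov trace, and hence so do their limits. For the Markov trace $[\cA_{x+1}:\cA_x]=\delta^2$ by \cite{Jones}, so our definition agrees with \eqref{formula}.

\begin{proof}[Proof of Theorem \ref{D}]
The index is an isomorphism $\QCA(A)/\FDQC(A)\to\{\delta^n:n\in\ZZ\}$, and each class contains a translation. For $\Fib$ this is the main theorem of \cite{JL}, and for $\delta\ge2$ it is Theorem \ref{tl}. Theorem \ref{A} transfers both statements to $\AQCA(A)/\QLC(A)$. The chains are rigid by Theorems \ref{rigid} and \ref{tl}, so Proposition \ref{paths} gives the assertion about deformations.
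\end{proof}

\section{Toward more general chains and interactions}

By Theorem \ref{A}, a family of invariants is complete for $\QCA/\FDQC$ exactly when its extension is complete for $\AQCA/\QLC$. For example, by \cite{JSW} the pair $(\ind,\DHR)$ is complete in the presence of tails for every finite group in its regular representation. For deformation classes, some hypothesis on the category is needed.

\begin{ex}\label{flux}
Let $\cC$ be the category of finite dimensional $\ZZ^2$-graded Hilbert spaces, and let $X$ have one basis vector in each of the degrees $0,\pm e_1,\pm e_2$. Then $A$ is the charge conserving part of $\bigotimes_\ZZ M_5(\CC)$. For a word $w=(p_1,\dots,p_n)$ in these degrees, let $S(w)=\sum_{i<j}\det(p_i,p_j)$. For words $w,w'$ with the same length and total degree, set
$$\alpha_\theta(|w\rangle\langle w'|)=e^{i\theta(S(w)-S(w'))}|w\rangle\langle w'|.$$
The phase is unchanged by adding a common prefix or suffix. Hence $\theta\mapsto\alpha_\theta$ is a deformation of the identity through QCA of spread $0$.

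Let $T^i_{x,y}=|e_i\rangle\langle0|_x\otimes|{-e_i}\rangle\langle0|_y$ for $x<y$. Then $\alpha_\theta(T^1_{x,y})=T^1_{x,y}e^{2i\theta Q}$, where $Q$ is the total second charge strictly between $x$ and $y$. If $e^{2i\theta}\ne1$, this operator does not commute with $T^2_{x',y'}$ for any $x<x'<y<y'$. On the other hand, a finite depth circuit extends to the ambient qudit chain, so it maps $T^1_{x,y}$ to an operator supported within a bounded distance of $\{x,y\}$. Thus $\alpha_\theta\notin\FDQC(A)$, and $\alpha_\theta\notin\QLC(A)$ by Theorem \ref{A}.
\end{ex}

\begin{quest}
Which categorical spin chains are rigid?
\end{quest}

For arbitrary tails, Proposition \ref{converse} expresses a quasi-local circuit as the limit, as $t\to1$, of an evolution whose interaction has finite range up to each time $t<1$. We have proved that this interaction is summable only when $\sum_jf(2^j)<\infty$. This covers, for instance, $f(r)=O((\log r)^{-1-\eps})$ for any $\eps>0$.

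\begin{quest}
Is every quasi-local circuit the evolution of a summable interaction?
\end{quest}

\end{document}
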